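# Distributed Nesterov Gradient Descent with Randomly Allocated Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast a network of $n$ agents can minimize an average of $N=nm$ smooth convex losses with condition number $\kappa$. When the losses are placed adversarially, the network multiplies the cost of Nesterov's method: rings and grids of diameter $D$ need order $D\sqrt\kappa\log\frac1\epsilon$ communication rounds. We show that this product disappears when the losses are split among the agents at random, with no similarity assumption. Up to a subpolynomial factor, $\big(D+\Gamma\sqrt{\kappa/m}+D\sqrt{\kappa/N}\big)\log\frac1\epsilon$ rounds suffice on every connected graph, where $\Gamma\in[1,\sqrt D]$ measures the growth of balls. We also prove, on every graph, a lower bound of $D+\Gamma\sqrt{\kappa/m}\log\frac1\epsilon$, up to logarithms, for zero-respecting methods. In particular, grids of dimension at least two attain the centralized rate, up to the same subpolynomial factor, with only an additive diameter term. For quadratic losses, a simpler gossip method achieves this up to constants once $m$ exceeds a logarithmic multiple of the network's effective resistance.

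## I. Introduction

Let $\ell_1,\dots,\ell_N:\mathbb R^d\to\mathbb R$ be convex losses, divided evenly among $n$ agents, and let $f_i$ be the average of the $m=N/n$ losses of agent $i$. The agents communicate over a connected graph of diameter $D$ and wish to solve
$$\min_{x\in\mathbb R^d} f(x)=\frac1n\sum_{i=1}^n f_i(x)=\frac1N\sum_{j=1}^N\ell_j(x).\tag{1}$$
If the losses are $L$-smooth and $f$ is $\mu$-strongly convex, centralized Nesterov gradient descent (CNGD) [2] needs $O(\sqrt\kappa\log\frac1\epsilon)$ iterations, where $\kappa=L/\mu$.

Qu and Li [1] asked whether a distributed method with one communication step per gradient evaluation can be as fast. They obtained the dependence $\kappa^{5/7}$. Later methods reached $\sqrt\kappa$, multiplied by a network factor [4]–[6]. For a worst-case placement of the losses, Scaman et al. [3] showed that such a factor is unavoidable. On rings and grids it is of order $D$, so on large networks the worst-case answer to the question of [1] is negative.

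The hard instances of [3] put two complementary functions at opposite ends of the graph. Often, however, the data are shuffled before they are distributed, or are drawn independently from one distribution, as in the regression experiments of [1]. Arjevani and Shamir [7] pointed out that their worst-case lower bounds do not apply to randomly partitioned data. Three lines of work address this setting.

- With a central server, Lee et al. [8] obtained upper and lower bounds of order $\sqrt{\kappa/m}$, up to logarithms. Their methods store extra data sampled with replacement. Shamir [9] treated a plain random partition for least squares.
- Methods based on similarity of the local Hessians [10]–[12] reduce the effective condition number. On a graph they keep the multiplicative network factor [12].
- Neglia et al. [14] and Vogels et al. [15] argued that the spectral gap overstates the role of topology for decentralized stochastic gradient descent. For stochastic problems, Tyurin and Richtárik [16] expressed optimal times through distances to a best pivot agent.

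To our knowledge, the number of rounds needed to solve (1) on a given graph under random allocation was not known. We show that it is governed by the *growth parameter*
$$\Gamma=\min_{o}\ \max_{r\ge1:\ V_o(r)\le n/2}\ \frac{r}{\sqrt{V_o(r)}},\tag{2}$$
where $r$ is an integer and $V_o(r)$ is the number of agents at distance less than $r$ from agent $o$. Theorem 1 gives an algorithm for arbitrary smooth convex losses, and Theorem 3 gives a lower bound. The two match, up to subpolynomial factors, on every graph when $\kappa\le N$, and for all $\kappa$ on graphs such as rings and grids. For $m=1$, omitting $\log\frac1\epsilon$ and subpolynomial factors, the numbers of rounds are as follows.

| Network | Worst-case placement | Random allocation |
|---|---|---|
| Ring or path | $n\sqrt\kappa$ | $n+\sqrt{n\kappa}$ |
| Grid of fixed dimension $q\ge2$ | $n^{1/q}\sqrt\kappa$ | $n^{1/q}+\sqrt\kappa$ |
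| Any graph | at most $D\sqrt\kappa$ | at most $D+\sqrt{D\kappa}$ |

The algorithm nests accelerated proximal point loops [18], in the manner of recursive preconditioning [23]. Each proximal step uses variance-reduced surrogates [10], [17] built from nearby losses. The main difficulty is that the allocation is drawn only once, so the iterates come to depend on it. We combine a recursive form of cross-fitting [21] and a stability argument [22] with the random rounding of Saks and Zhou [19]. Jin et al. [20] used perturbation of accurate solutions in a similar way, to reuse samples in variance reduction.

**Notations.** $\|\cdot\|$ is the Euclidean or spectral norm. For a random vector $X$, put $|X|_2=(\mathbb E\|X\|^2)^{1/2}$. We write $\operatorname{avg}_S$ for an average over a set $S$. Unless stated otherwise, constants in $O(\cdot)$ are absolute.

## II. Problem and Algorithm

### A. Problem Formulation

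The graph is fixed, undirected, connected and known, with $n\ge2$. In a *round*, each agent may send $O(1)$ vectors to each neighbor. In a *gradient step*, each agent may evaluate the gradients of its losses at one point. A method starts from $0$. It is *$\epsilon$-accurate* if every agent outputs a point $x$ with $\|x-x^*\|\le\epsilon\|x^*\|$, where $x^*$ minimizes $f$.

**Global Assumptions.** Every loss is convex and $L$-smooth, and $f$ is $\mu$-strongly convex. We take $\kappa=L/\mu\ge2$, $0<\epsilon\le1/\kappa$ and $0<\delta\le1/2$. Each agent has $m$ *slots*. The losses are fixed first, arbitrarily, and are then placed in the $N$ slots by a uniformly random bijection.

Independent, identically distributed losses are covered by conditioning on the unordered sample. From now on, $\ell_a$ denotes the loss in slot $a$.

If $V_o(r)\le n/2$, then $r\le D$ and $V_o(r)\ge r$. Also $V_o(1)=1$. Hence $1\le\Gamma\le\sqrt D$.

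### B. Centralized Nesterov Gradient Descent (CNGD)

Let $\varphi$ be $\beta$-smooth and $\sigma$-strongly convex, with minimizer $x_\varphi$ and minimum $\varphi^*$. Put $\alpha=\sqrt{\sigma/\beta}$ and $v(0)=x(0)$. CNGD with errors $e(t)$ is
$$\begin{aligned}
y(t)&=\frac{x(t)+\alpha v(t)}{1+\alpha},\\
x(t+1)&=y(t)-\tfrac1\beta\nabla\varphi(y(t))+e(t),\\
v(t+1)&=(1-\alpha)v(t)+\alpha y(t)+\tfrac1\alpha\big(x(t+1)-y(t)\big).
\end{aligned}\tag{3}$$
We use the following form of the standard estimate.

**Lemma 1.** Let $\Phi(t)=\big(\varphi(x(t))-\varphi^*+\frac\sigma2\|v(t)-x_\varphi\|^2\big)^{1/2}$. Then $\Phi(t+1)\le\sqrt{1-\alpha}\,\Phi(t)+\sqrt\beta\,\|e(t)\|$.

*Proof.* First let $e(t)=0$, drop the index $t$, and put $g=\nabla\varphi(y)$. Since $\alpha(v-y)=y-x$, expanding the square gives
$$\tfrac\sigma2\|v^+-x_\varphi\|^2\le(1-\alpha)\Big[\tfrac\sigma2\|v-x_\varphi\|^2+\langle g,x-y\rangle\Big]+\alpha\Big[\tfrac\sigma2\|y-x_\varphi\|^2+\langle g,x_\varphi-y\rangle\Big]+\tfrac{\|g\|^2}{2\beta}.$$
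We have $\langle g,x-y\rangle\le\varphi(x)-\varphi(y)$. The second bracket is at most $\varphi^*-\varphi(y)$, and the last term is at most $\varphi(y)-\varphi(x^+)$. Thus $\Phi(t+1)^2\le(1-\alpha)\Phi(t)^2$.

An error $e$ moves $x^+$ by $e$ and $v^+$ by $e/\alpha$. As $\sqrt{\varphi-\varphi^*}$ is $\sqrt{\beta/2}$-Lipschitz, this changes $\Phi(t+1)$ by at most $\sqrt\beta\|e\|$. ∎

### C. The Algorithm: Nested Distributed Nesterov Gradient Descent (Nest-DNGD)

The *leader* is an agent $o$ attaining the minimum in (2). Number the slots in order of distance from $o$. To average gradients over slots within distance $r$, the leader sends the query points down a breadth-first tree and collects sums. We call this an *aggregation*. It takes $2r$ rounds.

**Parameters.** With a sufficiently large absolute constant $k_0\ge4$, set
$$\Lambda=\log_2\frac{dN\kappa\log_2(1/\epsilon)}{\delta},\qquad k=\max\{k_0,\lceil\sqrt{3\Lambda}\rceil\},\qquad s=2^k,\qquad b=s^{\lceil\sqrt k\rceil}.$$
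If $N<b$, the leader simply runs CNGD on $f$.

Otherwise, let $N_0=N$, and let $N_1$ be the largest power of $b$ not exceeding $\min\{\kappa,N/b\}$. Continue with $N_{j+1}=N_j/b$ until $N_J=1$. Put
$$\lambda_j=\frac{36s^2L}{N_{j+1}}\quad(0\le j<J),\qquad(\sigma_0,\epsilon_0)=(\mu,\epsilon),\qquad(\sigma_j,\epsilon_j)=\Big(\lambda_{j-1},\frac{s^{-k}}{4N}\Big)\quad(j\ge1).$$
Define $\operatorname{Round}_h(z)=h\lfloor z/h+u\rfloor$ coordinatewise. The *shift* $u$ is uniform on $[0,1)^d$ and is drawn afresh for every use.

**Procedure $\operatorname{Solve}_j(A,Q,x(0))$.** Here $A$ is a set of $N_j$ slots, and $Q$ is a quadratic with Hessian $\nu I$, where $\nu=\sum_{i<j}\lambda_i$. The objective is $F=\operatorname{avg}_A\ell_a+Q$, which is $\sigma_j$-strongly convex.

If $j=J$, return the result of $\lceil\log_2(1/\epsilon_J)\rceil$ gradient descent steps of size $1/(L+\nu)$. Otherwise put
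$$\alpha=\sqrt{\frac{\sigma_j}{\sigma_j+\lambda_j}},\quad B_t=\Big(1-\frac\alpha4\Big)^t\frac{\|\nabla F(x(0))\|}{\sigma_j},\quad h_t=\frac{\alpha B_t}{4\sqrt d},\quad K_j=\Big\lceil\frac4\alpha\ln\frac{5N\kappa}{\alpha\epsilon_j}\Big\rceil.$$
If $B_0=0$, return $x(0)$. If not, run (3) with its middle line replaced by
$$x(t+1)=\operatorname{Round}_{h_t}\big(\operatorname{Prox}(y(t))\big),\tag{4}$$
and return $x(K_j)$.

**Procedure $\operatorname{Prox}(y)$.** This approximates $p(y)=\arg\min_x\{F(x)+\frac{\lambda_j}2\|x-y\|^2\}$.

List $A$ as $a_1<a_2<\cdots$ and form $s-1$ disjoint *groups*
$$\{a_g,a_{g+s},\dots,a_{g+(N_{j+1}-1)s}\},\qquad1\le g<s.$$
Attach one group to each internal vertex of a complete binary tree of height $k$. The *support* of a vertex is the union of the groups in its subtree. Each leaf has empty support and outputs $y$.

Consider an internal vertex with group $S$, whose children have supports $U,U'$ and outputs $z,z'$. For $a\in A$ define
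$$c_a=\begin{cases}\nabla\ell_a(z'),&a\in U,\\ \nabla\ell_a(z),&a\in U',\\ \frac12\big(\nabla\ell_a(z)+\nabla\ell_a(z')\big),&\text{otherwise.}\end{cases}\tag{5}$$
With one aggregation, the leader forms
$$Q'(x)=Q(x)+\tfrac{\lambda_j}2\|x-y\|^2+\langle\operatorname{avg}_Ac_a-\operatorname{avg}_Sc_a,\,x\rangle.\tag{6}$$
The vertex outputs $\operatorname{Solve}_{j+1}(S,Q',y)$. The output of the root is $\operatorname{Prox}(y)$.

Nest-DNGD runs $\operatorname{Solve}_0$ on all slots, with $Q=0$ and $x(0)=0$, and broadcasts the result.

**A simpler version for quadratics (Pre-DNGD).** Let $W$ be a symmetric, doubly stochastic matrix whose positive off-diagonal entries are the edges of the graph. Put
$$\mathcal L=I-W,\qquad R=\max_i[\mathcal L^+]_{ii},\qquad\chi=120\ln\frac{2nd}\delta,\qquad\rho=\frac{\chi LR}m,\qquad\lambda=\mu+\frac{\chi L}N,$$
where $\mathcal L^+$ is the pseudoinverse. Let
$$\hat K=\operatorname{diag}(\nabla^2f_1,\dots,\nabla^2f_n)+(\rho\mathcal L+\lambda I)\otimes I.$$
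Multiplication by $\hat K$ costs one gossip round and one gradient step. Chebyshev approximation gives a polynomial $q$ of degree $O(\sqrt{1+(L+\rho)/\lambda})$ with $|1-tq(t)|\le\frac12$ on $[\lambda,\lambda+L+2\rho]$. Define
$$P=\tfrac1n(\mathbf 1\otimes I)^Tq(\hat K)(\mathbf 1\otimes I).$$
Pre-DNGD is (3) with $x(t+1)=y(t)-\frac13P\nabla f(y(t))$ and $\alpha=\frac13\sqrt{\mu/(\mu+\lambda)}$. Global averages are computed on the tree.

### D. Convergence of the Algorithm

**Theorem 1.** Let $\Xi=2^{O(\Lambda^{3/4})}\log\frac1\epsilon$. On every connected graph, Nest-DNGD is $\epsilon$-accurate with probability at least $1-\delta$. It uses at most

(a) $\Xi\,\big(D+\Gamma\sqrt{\kappa/m}+D\sqrt{\kappa/N}\big)$ rounds;

(b) $\Xi\,\sqrt\kappa$ gradient steps;

(c) $\Xi\,(N+\sqrt{N\kappa})$ gradients of individual losses.

If $d$, $\kappa$, $1/\delta$ and $\log\frac1\epsilon$ are polynomial in $N$, then $\Xi=N^{o(1)}\log\frac1\epsilon$. In the accounting of [1], with one round and one gradient step per iteration, the cost is the sum of (a) and (b). On a planar grid this is $\Xi\,(\sqrt n+\sqrt\kappa)$, even with one loss per agent.

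**Theorem 2.** If the losses are quadratic, Pre-DNGD is $\epsilon$-accurate with probability at least $1-\delta$ after
$$O\Big(\Big(D+\sqrt\kappa+\sqrt{\frac{\kappa R\ln(nd/\delta)}m}\Big)\log\frac1\epsilon\Big)$$
rounds and gradient steps.

Up to a constant, $R$ is the largest effective resistance between two agents. It is at most the inverse spectral gap of $W$ and is often much smaller. With edge weights bounded below, $R$ is $O(n)$ on rings, $O(\log n)$ on planar grids, and $O(1)$ on grids of fixed higher dimension. Whenever $m\ge R\ln(nd/\delta)$, the cost is $O((D+\sqrt\kappa)\log\frac1\epsilon)$.

For the lower bound we use zero-respecting methods [25]. Each agent has a set of *active* coordinates, initially empty, which supports all its vectors. A coordinate becomes active in one of two ways:

- it is nonzero in the gradient of one of the agent's losses at a point supported on the active set;
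- it is active at a neighbor at the start of a round.

Local computation and message sizes are unlimited. The class contains the usual linear-span methods and both algorithms above, since rounding preserves zeros.

**Theorem 3.** Fix any connected graph and any $m,\kappa,\epsilon$ as above. Suppose a zero-respecting method is $\epsilon$-accurate after $T$ rounds with probability at least $1/2$, for every family of quadratic losses in dimension at most $\max\{N,\sqrt\kappa\ln\frac1\epsilon\}$. Then, for an absolute constant $c>0$,
$$T\ge c\left(D+\Gamma\sqrt{\frac\kappa m}\cdot\frac{\ln(1/\epsilon)}{\ln^2\!\big(n\kappa\ln(1/\epsilon)\big)}\right).$$

**Remark 1.** Let $d$, $\kappa$ and $1/\epsilon$ be polynomial in $N$, with $d$ at least the dimension in Theorem 3. The optimal number of rounds for zero-respecting methods is then
$$\big(D+\Gamma\sqrt{\kappa/m}\big)\,N^{\pm o(1)}$$
on every graph if $\kappa\le N$. The same holds for larger $\kappa$ if $D=O(\Gamma\sqrt n)$. This condition is met when $D=O(\sqrt n)$, or when no ball of radius $c'D$ contains more than half the agents, for a fixed $c'>0$. It therefore covers paths, grids, expanders and all vertex-transitive graphs. In the remaining case we do not know whether the term $D\sqrt{\kappa/N}$ is needed.

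**Remark 2.** Suppose $f$ is only convex, has a minimizer of norm at most $R_0$, and $0<\zeta\le LR_0^2$. Add $\zeta\|x\|^2/(2R_0^2)$ to every loss. Theorem 1 with $\kappa=1+LR_0^2/\zeta$ and $\epsilon=1/\kappa$ then gives objective error at most $\zeta$. This is the rate $t^{-2+o(1)}$ with the same network dependence.

## III. Algorithm Development

### A. Why Volume Growth Matters

This section is informal. A random sample of $M$ losses predicts $f$ well once a regularizer of strength about $L/M$ is added. The ball of radius $r$ around the leader supplies $M=mV_o(r)$ such losses. Information from outside the ball is then needed only about once per proximal step with parameter $L/M$. After acceleration there are about $\sqrt{\kappa/M}$ such steps.

Fetching that information from the next larger ball costs about $r$ rounds. Scale $r$ therefore costs $r\sqrt{\kappa/(mV_o(r))}$ rounds in total. The worst scale gives (2).

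### B. Comparison with Similarity Methods and Intuition on (4) and (5)

Similarity methods require the sample to resemble $f$ at all points. For general convex losses, such uniform convergence can require a sample size proportional to $d$ [13]. At a point chosen independently of the sample, no dependence on $d$ arises. We therefore maintain independence, in two ways.

Within a proximal step, rule (5) evaluates each loss only at points computed without using its group. This makes the error contract at every level of the binary tree.

Between proximal steps, the result is so accurate that rounding it gives, with high probability, the same point as rounding the exact answer $p(y)$. The exact answer depends only on the average of the losses, not on their positions. So the same groups can be used again.

## IV. Convergence Analysis of Nest-DNGD

### A. Proof Overview

Assume $N\ge b$. Fix a call $\operatorname{Solve}_j(A,Q,x(0))$ and the set of losses in $A$. Let $x_F$ minimize $F$. The losses are treated as labeled objects, and the *contents* of a group is the unordered set of losses in it.

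For $j<J$, the *reference run* of the call replaces $\operatorname{Prox}(y)$ by $p(y)$ in (4) and uses the same shifts. For $j=J$, or if $B_0=0$, it is the call itself. A reference run depends only on $F$, $x(0)$ and the shifts. In particular, it does not depend on how the losses are arranged in $A$.

We show that reference runs converge (Lemma 2), that $\operatorname{Prox}$ is accurate when its subcalls return their reference outputs (Lemma 3), and that actual runs agree with reference runs (Lemma 4). We then count the cost.

**Lemma 2.** For every choice of shifts, the reference output is within $\epsilon_j\|x(0)-x_F\|$ of $x_F$. For $j<J$, the reference iterates satisfy $\|y(t)-p(y(t))\|\le\sqrt2B_t/\alpha$.

*Proof.* For $j=J$ we have $\nu\ge L$, so each gradient descent step halves the distance to $x_F$.

For $j<J$, let $\varphi(y)=\min_x\{F(x)+\frac{\lambda_j}2\|x-y\|^2\}$. This Moreau envelope is $\lambda_j$-smooth and $\alpha^2\lambda_j$-strongly convex. Its minimizer is $x_F$, and $p(y)=y-\nabla\varphi(y)/\lambda_j$. The reference run is therefore (3) with $\|e(t)\|\le h_t\sqrt d=\alpha B_t/4$.

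We have $\Phi(0)\le\sqrt{\lambda_j}\|x(0)-x_F\|\le\sqrt{\lambda_j}B_0$. Lemma 1 and induction give $\Phi(t)\le\sqrt{\lambda_j}B_t$. Hence $x(t)$, $v(t)$ and $y(t)$ are all within $\sqrt2B_t/\alpha$ of $x_F$.

The second claim follows from $\|y-p(y)\|\le\|y-x_F\|$. The first follows from the choice of $K_j$ and
$$B_0\le\frac{L+\nu}{\sigma_j}\|x(0)-x_F\|\le3N\kappa\|x(0)-x_F\|.\qquad∎$$

**Lemma 3.** Fix $y$ and all shifts, and let the losses be arranged uniformly at random in $A$. Let $\tilde z$ be the value of $\operatorname{Prox}(y)$ when every subcall is replaced by its reference run. Then
$$|\tilde z-p(y)|_2\le2\sqrt N\,s^{-k}\,\|y-p(y)\|.$$

The proof is in Section IV-B.

**Lemma 4.** Let the losses be arranged uniformly at random in $A$, and let $Z_j$ be the maximum number of roundings in a level-$j$ call, including its subcalls. The call returns its reference output except with probability at most $Z_j\pi$, where $\pi=444\,d\sqrt N\,b\kappa\,s^{-k}$.

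*Proof.* We use downward induction on $j$. The cases $j=J$ and $B_0=0$ are trivial.

At each reference iterate $y(t)$, compute $\tilde z(t)$ as in Lemma 3. The actual run equals the reference run provided that

(i) each subcall made in these computations, if actually executed, returns its reference output; and

(ii) $\tilde z(t)$ and $p(y(t))$ are rounded to the same point for every $t$.

For (i), condition on the contents of all groups and on all shifts used outside the subcall. The subcall's input is then fixed, while the arrangement inside its group is still uniform. By induction, it fails with probability at most $Z_{j+1}\pi$.

For (ii), two points $z,p$ are rounded differently with probability at most $\|z-p\|_1/h_t$ over the fresh shift. The point $y(t)$ is independent of the arrangement. By Lemmas 2 and 3, (ii) fails at step $t$ with probability at most
$$\frac{\sqrt d}{h_t}\cdot2\sqrt N s^{-k}\cdot\frac{\sqrt2B_t}\alpha\le\frac{12\,d\sqrt N s^{-k}}{\alpha^2}.$$
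Now $\alpha^{-2}$ equals $1+36s^2\kappa/N_1$ for $j=0$, and $1+b$ for $j\ge1$. Both are at most $37b\kappa$, so this probability is at most $\pi$. A union bound completes the proof. ∎

### B. Proof of the Accuracy of the Proximal Step (Lemma 3)

Write $p=p(y)$, $\varrho=\|y-p\|$, $\lambda=\lambda_j$ and $M=N_{j+1}$. Put
$$\tau=\frac L{\lambda M}=\frac1{36s^2},\qquad\psi_a(x)=\ell_a(x)-\ell_a(p)-\langle\nabla\ell_a(p),x-p\rangle.$$
The point $p$ is not random. Each $\psi_a$ is nonnegative and $L$-smooth, so $\|\nabla\psi_a\|^2\le2L\psi_a$.

The output of a vertex is a function of the contents of the groups in its subtree. This follows by induction on the height. In (5), all slots outside $U\cup U'$ are treated alike, and the set of losses in them is determined by the contents of $U\cup U'$. Moreover, the reference run on $S$ ignores the arrangement within $S$.

We prove by induction on $h$ that the output $z$ of a vertex of height $h$ satisfies
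$$|\nabla\psi_a(z)|_2\le s^{-h}L\varrho\quad\text{for every }a\in A\text{ outside its support.}\tag{7}$$
For $h=0$ this is smoothness. Let $h\ge1$, use the notation of (5), and put $\gamma=s^{-(h-1)}L\varrho$. Define
$$e_a=c_a-\nabla\ell_a(p),\qquad w=\operatorname{avg}_Se_a-\operatorname{avg}_Ae_a.$$
Since $U$ and $U'$ are disjoint, (5) and the induction hypothesis give $|e_a|_2\le\gamma$ for all $a\in A$.

**Step 1: The error of the correction.** If random vectors $X_a$ are exchangeable and $\sum_a\omega_a=0$, then
$$\mathbb E\Big\|\sum_a\omega_aX_a\Big\|^2=\Big(\sum_a\omega_a^2\Big)\big(\mathbb E\|X_1\|^2-\mathbb E\langle X_1,X_2\rangle\big)\le2\Big(\sum_a\omega_a^2\Big)\mathbb E\|X_1\|^2.\tag{8}$$
The terms of $w$ involving $z$ form the sum $\sum_{a\in A\setminus U}\omega_a\nabla\psi_a(z)$, with
$$\omega_a=\frac1{2M}-\frac1{2|A|}\ \text{ on }S,\qquad\omega_a=-\frac1{|A|}\ \text{ on }U',\qquad\omega_a=-\frac1{2|A|}\ \text{ elsewhere.}$$
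These weights sum to zero because $|U|=|U'|$. Since $|A|\ge4M$, their squares sum to at most $\frac1{4M}+\frac1{|A|}\le\frac1{2M}$.

The vectors $\nabla\psi_a(z)$, $a\in A\setminus U$, are exchangeable, because $z$ depends only on the losses placed in $U$. By (8), this sum has root mean square at most $\gamma/\sqrt M$. The same holds for the terms involving $z'$. Therefore
$$|w|_2\le2\gamma/\sqrt M.\tag{9}$$

**Step 2: The error inside the group.** By (6) and the optimality condition for $p$, the objective of the subcall is, up to a constant,
$$G(x)=\operatorname{avg}_S\psi_a(x)-\langle w,x-p\rangle+\tfrac{\nu+\lambda}2\|x-p\|^2.$$
Let $\hat x$ be its exact minimizer. Since $\nabla G(p)=-w$, we have $\|\hat x-p\|\le\|w\|/\lambda$. Thus
$$|\hat x-p|_2\le2\tau\sqrt M\,\gamma/L\le\sqrt N s^{-h}\varrho.\tag{10}$$
Also $G(\hat x)\le G(p)=0$, which gives $\operatorname{avg}_S\psi_a(\hat x)\le\|w\|^2/(2\lambda)$. By symmetry within $S$ and (9),
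$$|\nabla\psi_a(\hat x)|_2\le\sqrt{L/\lambda}\,|w|_2\le2\sqrt\tau\,\gamma\qquad(a\in S).\tag{11}$$

**Step 3: The error outside the support.** Fix $a\in S$ and $a'\in A\setminus(S\cup U\cup U')$. Let $\check x$ be the minimizer obtained after swapping the losses in these two slots. Subscripts continue to refer to the arrangement before the swap.

The swap leaves $z$, $z'$ and $\operatorname{avg}_Ac$ unchanged. Up to a constant, it changes $G$ by
$$\tfrac1M\big(\psi_{a'}-\psi_a-\langle e_{a'}-e_a,\cdot\rangle\big).$$
Smoothness of $\psi_{a'}$ and $\lambda$-strong convexity of the new objective give
$$\begin{aligned}\|\nabla\psi_{a'}(\hat x)\|&\le\|\nabla\psi_{a'}(\check x)\|+L\|\hat x-\check x\|\\&\le\|\nabla\psi_{a'}(\check x)\|+\tau\big(\|\nabla\psi_{a'}(\hat x)\|+\|\nabla\psi_a(\hat x)\|+\|e_a\|+\|e_{a'}\|\big).\end{aligned}$$
The swap preserves the uniform distribution. Hence $\nabla\psi_{a'}(\check x)$ has the same law as $\nabla\psi_a(\hat x)$. Taking root mean squares and using (11) and $\tau\le1/16$,
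$$|\nabla\psi_{a'}(\hat x)|_2\le\frac{2\sqrt\tau(1+\tau)+2\tau}{1-\tau}\,\gamma\le3\sqrt\tau\,\gamma=\tfrac12s^{-h}L\varrho.\tag{12}$$

**Step 4: Finishing the induction.** Let $z^+$ be the reference output of the subcall. By Lemma 2 and (10),
$$|z^+-\hat x|_2\le\epsilon_{j+1}|y-\hat x|_2\le\epsilon_{j+1}(1+\sqrt N)\varrho\le\tfrac12s^{-k}\varrho.$$
Together with (12), this proves (7). Together with (10) for $h=k$, it proves the lemma. ∎

### C. Proof of Theorem 1

Write $X\lesssim Y$ for $X\le2^{O(k^{3/2})}Y$. Note that $b\lesssim1$ and $k^{3/2}=O(\Lambda^{3/4})$.

If $N<b$, CNGD makes $O(\sqrt\kappa\log\frac1\epsilon)$ aggregations. All three bounds follow from $\sqrt\kappa\le\sqrt b\sqrt{\kappa/N}$.

Let $N\ge b$. Then $J\le1+\log_bN\le1+\sqrt k$, so $s^J\lesssim1$. The loop lengths satisfy
$$K_0=O\big(sk^2\sqrt{\kappa/N_1}\,\log\tfrac1\epsilon\big),\qquad K_j=O(k^2\sqrt b)\quad(1\le j<J).$$
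A call at level $j<J$ makes at most $sK_j$ subcalls and at most $sK_j$ aggregations. A call at level $J$ makes $O(k^2)$ aggregations. Since $b^{j-1}=N_1/N_j$, the total numbers $T_j$ of aggregations at level $j$ satisfy
$$T_0\lesssim\sqrt{\kappa/N_1}\log\tfrac1\epsilon\lesssim\big(1+\sqrt{\kappa/N}\big)\log\tfrac1\epsilon,\qquad T_j\lesssim\sqrt{\kappa/N_j}\log\tfrac1\epsilon\quad(j\ge1).\tag{13}$$
An aggregation at level $j$ takes at most two gradient steps and $2N_j$ individual gradients. This proves (b) and (c).

For (a), an aggregation at level $0$ takes at most $2D$ rounds. By the definition of the groups and induction, the $i$-th slot of a level-$j$ set has number at most $s^ji$. For $j\ge1$, the set therefore lies among the first $s^jN_j\le N/2$ slots.

Suppose its farthest slot is at distance $r\ge1$. All slots closer to the leader precede it, so $V_o(r)\le s^jN_j/m\le n/2$. By (2),
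$$r\le\Gamma\sqrt{s^jN_j/m}.$$
By (13), level $j$ takes $2rT_j\lesssim\Gamma\sqrt{\kappa/m}\log\frac1\epsilon$ rounds. Summing over the levels proves (a).

Finally, (13) gives $Z_0\lesssim\sqrt\kappa\log\frac1\epsilon$. By Lemmas 2 and 4, the failure probability is at most
$$2^{O(k^{3/2})}\,d\sqrt N\kappa^{3/2}\log_2\tfrac1\epsilon\cdot2^{-k^2}\le\delta\,2^{O(k^{3/2})+3\Lambda/2-k^2}\le\delta\,2^{O(k^{3/2})-k^2/2}.$$
The implied constant does not depend on $k_0$, so this is at most $\delta$ when $k_0$ is large enough. ∎

## V. Convergence Analysis of Pre-DNGD

We show that $\hat K$ is spectrally close to its mean, by a leverage argument like that of sparsification by effective resistances [26]. We use the following result [24, Corollary 10.3].

*Let $(A_{aj})_{a,j\le N}$ be symmetric $n'\times n'$ matrices with $\sum_{a,j}A_{aj}=0$ and $\|A_{aj}\|\le\tau$. Put $v=\frac1N\|\sum_{a,j}A_{aj}^2\|$. For a uniformly random permutation $\varpi$ and $t>0$,*
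$$\Pr\Big[\lambda_{\max}\Big(\sum_aA_{a\varpi(a)}\Big)\ge t\Big]\le n'\exp\Big(-\frac{t^2}{12v+4\sqrt2\,\tau t}\Big).$$

**Step 1: Concentration.** Let $H=\nabla^2f$ and $K=\mathbb E\hat K=I\otimes H+(\rho\mathcal L+\lambda I)\otimes I$. Let $H_j$ be the Hessian of the $j$-th loss before allocation. For a slot $a$ of agent $i$, put
$$C_{aj}=\tfrac1mK^{-1/2}(\mathbf e_i\mathbf e_i^T\otimes H_j)K^{-1/2}\succeq0,\qquad A_{aj}=C_{aj}-\tfrac1N\textstyle\sum_{j'}C_{aj'},$$
where $\mathbf e_i$ is the $i$-th unit vector. Then
$$\|C_{aj}\|\le\frac Lm\big[(\rho\mathcal L+\lambda I)^{-1}\big]_{ii}\le\frac Lm\Big(\frac R\rho+\frac1{n\lambda}\Big)\le\tau:=\frac2\chi.$$
It follows that $\|A_{aj}\|\le\tau$ and
$$\tfrac1N\textstyle\sum_{a,j}A_{aj}^2\preceq\tfrac1N\sum_{a,j}C_{aj}^2\preceq\tau K^{-1/2}(I\otimes H)K^{-1/2}\preceq\tau I.$$
Apply the cited bound to $\pm A_{aj}$ with $t=1/2$. Except with probability $2nd\,e^{-1/(60\tau)}=\delta$, we obtain $\frac12K\preceq\hat K\preceq\frac32K$.

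**Step 2: The number of iterations.** On this event, $\frac13K^{-1}\preceq q(\hat K)\preceq3K^{-1}$. Since $K(\mathbf 1\otimes g)=\mathbf 1\otimes(H+\lambda I)g$,
$$\tfrac13(H+\lambda I)^{-1}\preceq P\preceq3(H+\lambda I)^{-1}.$$
So $u\mapsto f(P^{1/2}u)$ is $3$-smooth and $\frac\mu{3(\mu+\lambda)}$-strongly convex. Pre-DNGD is CNGD applied to this function. Lemma 1 gives $\|x(t)-x^*\|^2\le2\kappa(1-\alpha)^t\|x^*\|^2$, so $O(\sqrt{\lambda/\mu}\log\frac1\epsilon)$ iterations suffice.

**Step 3: The cost.** Each iteration costs $O(D+\sqrt{(L+\rho)/\lambda})$ rounds and gradient steps. The total is
$$O\Big(\big(D+D\sqrt{\chi\kappa/N}+\sqrt\kappa+\sqrt{\chi\kappa R/m}\big)\log\tfrac1\epsilon\Big).$$
Let agents $i,i'$ be at distance $D$, and let $u$ be the vector of distances from $i$. Then $u^T\mathcal Lu\le n/2$. By Cauchy–Schwarz,
$$D^2\le(u^T\mathcal Lu)\,(\mathbf e_i-\mathbf e_{i'})^T\mathcal L^+(\mathbf e_i-\mathbf e_{i'})\le2nR.$$
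The second term of the total is therefore absorbed by the fourth. This proves Theorem 2. ∎

## VI. Analysis of the Lower Bound

### A. Proof Overview

We modify Nesterov's chain [2]. As in [8], each link belongs to only some of the losses. Different agents may have sparse neighborhoods at different radii, so the chain must contain links of every rarity. Rescaling the coordinates next to each rare link allows this at only a logarithmic cost.

Notation in this section is independent of the algorithm's parameters. Let $J\ge0$ be the least integer with $4^J\ge n/2$, and put
$$\theta=\sqrt{32m/\kappa},\qquad d=\Big\lfloor\frac{\ln(1/\epsilon)}{12\,\theta(J+1)}\Big\rfloor.$$
Assume for now that $d\ge1$. Let $w_k$ be the largest of $1,2,4,\dots,2^J$ that divides $k$, and let $M_k=w_k+w_{k+1}$. Counting multiples gives
$$\textstyle\sum_{k\le t}w_k\le(J+1)t.\tag{14}$$

For $x\in\mathbb R^d$, write $u_k=x_k/\sqrt{M_k}$ and $u_0=1$. For $1\le k\le d$, *link* $k$ is the function $g_k(x)=w_k(u_k-u_{k-1})^2$. Its Hessian has norm at most $4$. Links of equal parity involve disjoint coordinates, so any sum of distinct links is $8$-smooth.

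Give link $k$ to a set $\mathcal H_k$ of $a_k=\max\{1,\lfloor n/(2w_k^2)\rfloor\}$ losses, to be chosen below. The $j$-th loss is
$$\frac\mu2\|x\|^2+\frac{L-\mu}8\sum_{k:\,j\in\mathcal H_k}g_k(x).$$
It is quadratic, $L$-smooth and $\mu$-strongly convex.

**Lemma 5.** The minimizer satisfies $x_d^*\ge2\epsilon\|x^*\|>0$.

**Lemma 6.** Let $s=\lceil\log_2(4nd)\rceil$. The sets $\mathcal H_k$ can be chosen so that, with probability at least $3/4$ over the allocation, no coordinate beyond $2s(t+D)/\Gamma$ is active after $t$ rounds, for every $t\ge0$.

*Proof of Theorem 3.* First consider the losses $\frac\mu2\|x-\mathbf e_j\|^2$ on $\mathbb R^N$. If $T<D/2$, the balls of radius $T$ around the two ends of a diameter are disjoint. One of them holds at most $N/2$ losses, so its center has error at least $\|x^*\|/\sqrt2$. Hence $T\ge D/2$.

If $d\ge1$, Lemma 5 shows that an $\epsilon$-accurate output needs coordinate $d$ to be active. Lemma 6 then gives $\Gamma d\le2s(T+D)$. Since $\Gamma\le D\le2T$, we obtain $\Gamma(d+1)\le8sT$. If $d=0$, this inequality holds with $s=1$.

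The theorem follows from the definitions of $d$, $J$ and $s$, together with $T\ge D/2$. ∎

### B. Proof of Lemma 5

We have $\frac2\mu f=\sum_kc_k(u_k-u_{k-1})^2+\sum_kM_ku_k^2$, where $c_k=(\kappa-1)a_kw_k/(4N)$. As $a_k\ge n/(4w_k^2)$ and $\kappa\ge2$, it follows that $1/c_k\le\theta^2w_k$.

At the minimizer, put $I_k=c_k(u_{k-1}-u_k)$ and $I_{d+1}=0$. The optimality conditions read
$$I_k=I_{k+1}+M_ku_k,\qquad u_{k-1}=u_k+I_k/c_k.$$
Running this recursion backwards shows that all $u_k$ have the sign of $u_d$. Since $u_0=1$, they are positive and decreasing.

Let $Y_k=u_k+\theta I_{k+1}$. The recursion gives
$$Y_{k-1}\le(1+\theta w_k)(u_k+\theta I_k)\le(1+\theta w_k)(1+\theta M_k)Y_k.$$
By (14), $\sum_{k\le d}(w_k+M_k)\le6(J+1)d$. Thus $Y_0\le e^{6\theta(J+1)d}u_d\le u_d/\sqrt\epsilon$. On the other hand,
$$\|x^*\|^2=\sum_kM_ku_k^2\le u_0I_1\le\frac{Y_0^2}{4\theta}.$$
Therefore $x_d^*\ge u_d\ge2\sqrt{\theta\epsilon}\,\|x^*\|$. Finally, $\theta\ge1/\kappa\ge\epsilon$. ∎

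### C. Proof of Lemma 6

By (2), every agent $o$ has a radius $r_o\le D$ with $V_o(r_o)\le\min\{n/2,\,r_o^2/\Gamma^2\}$. Let $\mathcal B_o$ be the set of agents at distance less than $r_o$ from $o$. Let $\omega_o$ be the least of $1,2,4,\dots$ with $\omega_o^2\ge|\mathcal B_o|$. Then $\omega_o\le2^J$ and $\omega_o\le2r_o/\Gamma$.

**Step 1: Every ball misses links regularly.** Choose the sets $\mathcal H_k$ independently and uniformly, and fix any allocation. If $\omega_o$ divides $k$, then $w_k\ge\omega_o$. So $\mathcal B_o$ holds a copy of link $k$ with probability at most $a_k|\mathcal B_o|/n\le1/2$, independently over such $k$.

Any $s\omega_o$ consecutive indices include $s$ multiples of $\omega_o$. By a union bound, the following event fails with probability at most $nd\,2^{-s}\le1/4$:

*for every $o$, every run of $s\omega_o$ consecutive links contains one held by no agent of $\mathcal B_o$.*

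By averaging, we can fix the sets $\mathcal H_k$ so that this event has probability at least $3/4$ over the allocation. Assume it holds.

**Step 2: Missing links limit progress.** Let $k(t)$ be the largest coordinate active anywhere after $t$ rounds and the subsequent local computation. Put $k(t)=0$ if there is none, or if $t<0$. An agent that lacks link $k$, and whose active coordinates are all below $k$, cannot activate any coordinate from $k$ onward by local computation.

Fix $o$ and $t\ge0$. We claim that the largest active coordinate of $o$ at time $t$ is at most $k(t-r_o)+s\omega_o$. This is trivial if that number exceeds $d$.

Otherwise, some link $k'$ with $k(t-r_o)<k'\le k(t-r_o)+s\omega_o$ is missing from $\mathcal B_o$. By induction on $i=0,\dots,r_o$, at time $t-r_o+i$ all agents within distance $r_o-i$ of $o$ have only coordinates below $k'$ active. Indeed, for $i\ge1$ these agents lie in $\mathcal B_o$, and their neighbors are covered by the previous step. The case $i=r_o$ proves the claim.

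Consequently,
$$k(t)\le\max_o\big\{k(t-r_o)+2sr_o/\Gamma\big\}.$$
The bound $k(t)\le2s(t+D)/\Gamma$ holds for $-D\le t<0$, and so for all $t\ge0$ by induction. ∎

## VII. Conclusion

Under random allocation, the network cost of accelerated optimization is set by volume growth. Quadratic growth around a single agent is enough to recover the centralized rate sought in [1], up to an additive diameter term and a subpolynomial factor. On every graph, the factor $D$ multiplying $\sqrt\kappa$ falls to at most $\sqrt D$.

The factor $2^{O(\Lambda^{3/4})}$ makes Theorem 1 an asymptotic result, and we have not tested the algorithms numerically. It remains open whether this factor can be made polylogarithmic for general convex losses. It is also open whether the term $D\sqrt{\kappa/N}$ is needed when a small fraction of the agents lies far from the rest.

## References

[1] G. Qu and N. Li, "Accelerated distributed Nesterov gradient descent," arXiv:1705.07176, 2017.

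[2] Y. Nesterov, *Introductory Lectures on Convex Optimization*, Kluwer, 2004.

[3] K. Scaman, F. Bach, S. Bubeck, Y. T. Lee and L. Massoulié, "Optimal algorithms for smooth and strongly convex distributed optimization in networks," ICML, 2017.

[4] D. Kovalev, A. Salim and P. Richtárik, "Optimal and practical algorithms for smooth and strongly convex decentralized optimization," NeurIPS, 2020.

[5] H. Li and Z. Lin, "Accelerated gradient tracking over time-varying graphs for decentralized optimization," *J. Mach. Learn. Res.*, 2024.

[6] Z. Song, L. Shi, S. Pu and M. Yan, "Optimal gradient tracking for decentralized optimization," *Math. Program.*, 2024.

[7] Y. Arjevani and O. Shamir, "Communication complexity of distributed convex learning and optimization," NeurIPS, 2015.

[8] J. D. Lee, Q. Lin, T. Ma and T. Yang, "Distributed stochastic variance reduced gradient methods by sampling extra data with replacement," *J. Mach. Learn. Res.*, 2017.

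[9] O. Shamir, "Without-replacement sampling for stochastic gradient methods," NeurIPS, 2016.

[10] O. Shamir, N. Srebro and T. Zhang, "Communication-efficient distributed optimization using an approximate Newton-type method," ICML, 2014.

[11] H. Hendrikx, L. Xiao, S. Bubeck, F. Bach and L. Massoulié, "Statistically preconditioned accelerated gradient method for distributed optimization," ICML, 2020.

[12] Y. Tian, G. Scutari, T. Cao and A. Gasnikov, "Acceleration in distributed optimization under similarity," AISTATS, 2022.

[13] V. Feldman, "Generalization of ERM in stochastic convex optimization: The dimension strikes back," NeurIPS, 2016.

[14] G. Neglia, C. Xu, D. Towsley and G. Calbi, "Decentralized gradient methods: Does topology matter?" AISTATS, 2020.

[15] T. Vogels, H. Hendrikx and M. Jaggi, "Beyond spectral gap: The role of the topology in decentralized learning," NeurIPS, 2022.

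[16] A. Tyurin and P. Richtárik, "On the optimal time complexities in decentralized stochastic asynchronous optimization," NeurIPS, 2024.

[17] R. Johnson and T. Zhang, "Accelerating stochastic gradient descent using predictive variance reduction," NeurIPS, 2013.

[18] H. Lin, J. Mairal and Z. Harchaoui, "A universal catalyst for first-order optimization," NeurIPS, 2015.

[19] M. Saks and S. Zhou, "$\mathrm{BP_HSPACE}(S)\subseteq\mathrm{DSPACE}(S^{3/2})$," *J. Comput. Syst. Sci.*, 1999.

[20] Y. Jin, I. Karmarkar, A. Sidford and J. Wang, "Reusing samples in variance reduction," arXiv preprint, 2025.

[21] V. Chernozhukov et al., "Double/debiased machine learning for treatment and structural parameters," *Econom. J.*, 2018.

[22] O. Bousquet and A. Elisseeff, "Stability and generalization," *J. Mach. Learn. Res.*, 2002.

[23] D. A. Spielman and S.-H. Teng, "Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems," *SIAM J. Matrix Anal. Appl.*, 2014.

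[24] L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell and J. A. Tropp, "Matrix concentration inequalities via the method of exchangeable pairs," *Ann. Probab.*, 2014.

[25] Y. Carmon, J. C. Duchi, O. Hinder and A. Sidford, "Lower bounds for finding stationary points I," *Math. Program.*, 2020.

[26] D. A. Spielman and N. Srivastava, "Graph sparsification by effective resistances," *SIAM J. Comput.*, 2011.
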